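\documentclass[a4paper]{llncs}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\LP}{\mathbf{LP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}

\title{Constant factor approximations for Fair $k$-Median and Fair $k$-Center with fixed proportions and no violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In fair clustering the clients are divided into $\ell$ groups, and the share of group $h$ in every cluster must lie in $[\alpha_h,\beta_h]$. Apart from special choices of the bounds, the known polynomial-time constant factor algorithms violate these constraints. For Fair $k$-Median, the best general guarantee without violation is $O(\log k)$, in time $n^{O(\ell)}$.

We obtain constant factors without violation for all fixed proportions and any number of groups. If the bounds are multiples of $1/q$, we give a polynomial-time $O(q^3)$-approximation for Fair $k$-Median, and an $O(q)$-approximation for Fair $k$-Center in time $n^{O(q)}$. The algorithms treat a block of $q$ seats as a facility, and place the blocks by a rule that keeps prefix sums within one, like the order-based dependent rounding that Byrka, Rybicki and Uniyal used for Capacitated $k$-Median. For a fixed number of overlapping groups we show that $k$-median still has a constant factor approximation, whereas $k$-center and $k$-means are NP-hard to approximate within $n^{1-\epsilon}$.
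\end{abstract}

\section{Introduction}

An instance of fair clustering consists of a set $F$ of facilities, a set $C$ of clients partitioned into groups $C_1,\dots,C_\ell$, a metric $d$ on $C\cup F$, an integer $k\ge1$, and bounds $0\le\alpha_h\le\beta_h\le1$. A set $X\subseteq C$ is \emph{fair} if
\[
\alpha_h|X|\le|X\cap C_h|\le\beta_h|X|\qquad\text{for every }h .
\]
A solution opens at most $k$ facilities and assigns each client $j$ to an open facility $\sigma(j)$, so that every cluster $\sigma^{-1}(i)$ is fair. Fair $k$-median minimizes the sum of the distances $d(j,\sigma(j))$, fair $k$-center their maximum, and fair $k$-means the sum of their squares. A disjoint union of fair sets is fair. Hence a solution exists exactly when $C$ is fair, which we assume. We write $n=|C|+|F|$, and $q$ denotes a common denominator of the bounds. For example, bounds in whole percentages have $q=100$, however many groups there are.

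Without the fairness constraints, $k$-median and $k$-center have constant factor approximations~\cite{arya,hs}. The fair versions were introduced by Chierichetti et al.~\cite{fairlets}. For two groups whose ratio in each cluster is bounded by an integer $t$, they obtained a constant factor for $k$-center and $O(t)$ for $k$-median. Constant factors are also known for $k$-center when $\alpha_h=\beta_h$ for all $h$~\cite{bercea}, for $k$-center when the only constraint is that no group exceeds one half~\cite{ahmadian}, and for groups that must be equally represented~\cite{bohm}.

For general bounds, Bercea et al.~\cite{bercea} and Bera et al.~\cite{bera} gave constant factor algorithms that violate each constraint by a constant number of clients. Such an error is harmless in a large cluster, but it can leave a small cluster with members of one group only. Whether the violation can be avoided has remained open. To our knowledge, no polynomial-time constant factor was known for $k$-median even with two groups and shares in $[2/5,3/5]$, nor for $k$-center with the single rule that no group exceeds one third.

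The results without violation pay in the ratio or in the running time. Backurs et al.~\cite{backurs} handle two groups in Euclidean space with a logarithmic ratio. Dai, Makarychev and Vakilian~\cite{dmv} give an $O(\log k)$-approximation for fair $k$-median in time $n^{O(\ell)}$, by dynamic programming on a tree embedding. Constant factors are known in time exponential in $k$~\cite{bfs}. For the related pairwise balance constraints, Bandyapadhyay et al.~\cite{pairwise} obtain a ratio polynomial in $k$, $\ell$ and the balance parameter.

\subsection{Our results and techniques}

We settle the question for $k$-median and $k$-center when the proportions are fixed. The number of groups is part of the input. All our algorithms are deterministic, open at most $k$ facilities, and satisfy the fairness constraints exactly.

\begin{theorem}\label{thm:median}
Fair $k$-median has a polynomial-time $O(q^2\min\{\ell,q\})$-approximation algorithm.
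\end{theorem}

\begin{theorem}\label{thm:center}
Fair $k$-center has an $O(q)$-approximation algorithm with running time $n^{O(q)}$ times a polynomial in the input size.
\end{theorem}

For arbitrary bounds, one may round each $\alpha_h$ down and each $\beta_h$ up to a multiple of $1/\lceil1/\epsilon\rceil$. Theorem~\ref{thm:median} then gives an $O(1/\epsilon^3)$-approximation in which every share is within $\epsilon$ of its range, in clusters of every size. We do not obtain a ratio independent of $q$, and for constant $\ell$ and large $q$ the bound of~\cite{dmv} remains the better one. Appendix~\ref{app:overlap} treats overlapping groups, as in~\cite{bera}. There $k$-median stays approximable, while $k$-center and $k$-means do not.

Our rounding shares a prefix property with the algorithm of Byrka, Rybicki and Uniyal~\cite{bru} for uniform capacitated $k$-median, which builds on~\cite{li,srin}. That algorithm may not change the number of open facilities. It therefore arranges the instance into tree-like parts and solves small pieces through integral local configurations. It then rounds the openings in a fixed order, so that the total is exact and every prefix is off by less than one. Consequently only about one facility's worth of demand is ever out of place.

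We use this prefix property for \emph{blocks}, which are fair clusters of exactly $q$ clients. The quotas $\alpha_hq$ and $\beta_hq$ of a block are integers, so blocks can be filled by a flow computation, as in~\cite{bercea,bera}. Every seat must be filled, so the number of blocks cannot be changed either.

In~\cite{bru} the demand left over at the end is absorbed by a capacity violation. We have no such room, and we need two new steps. First, we show that the natural LP is bounded by a sum of separate transportation problems, one per fairness constraint. Their optimal solutions are multiples of $1/q$, so we can afford to connect their supports. This yields components that are fair and can be solved independently. Second, we remove from each component a small integral configuration, after which the rest is fair and has size divisible by $q$.

\section{Linear Program}

Let $h(j)$ be the group of client $j$. For $a\in\mathbb{R}^\ell_{\ge0}$ put $|a|=\sum_ha_h$, and define the linear forms
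\[
g_h^+(a)=\beta_h|a|-a_h,\qquad g_h^-(a)=a_h-\alpha_h|a| .
\]
Let $\G$ be the collection of these $2\ell$ forms. The vector $a$ is \emph{fair} if $g(a)\ge0$ for all $g\in\G$. Fair vectors form a convex cone $\K$. We write $g(j)$ for the value of $g$ on the unit vector of group $h(j)$, and $g(X)=\sum_{j\in X}g(j)$. Since $C$ is fair, $\sum_h\alpha_h\le1\le\sum_h\beta_h$. We denote the optimal cost by $\OPT$.

The bound $k$ can be ignored until the very end, by the following observation from~\cite{fairlets,bera}.

\begin{lemma}\label{lem:anchor}
Let $C$ be partitioned into fair sets $X$, each with an \emph{anchor} $v_X\in C$, and let $S\subseteq F$ be nonempty. Assign each $X$ to the facility of $S$ nearest to $v_X$. Then all clusters are fair, and a client $j\in X$ travels at most $2d(j,v_X)+d(j,S)$.
\end{lemma}

\begin{proof}
Each cluster is a disjoint union of fair sets. Client $j$ travels at most $d(j,v_X)+d(v_X,S)$, and $d(v_X,S)\le d(v_X,j)+d(j,S)$.
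\qed
\end{proof}

For a fair set $X\subseteq Q\subseteq C$, let $\LP(X,Q)$ be the value of the natural relaxation that assigns $X$ to anchors in $Q$:
\begin{align*}
\min\ &\textstyle\sum_{v\in Q,\,j\in X}d(v,j)\,x_{v,j}&&\text{(Basic LP)}\\
\text{s.t. }&\textstyle\sum_{v\in Q}x_{v,j}=1&&\forall j\in X,\\
&\textstyle a^v:=\big(\sum_{j\in X\cap C_h}x_{v,j}\big)_{h=1}^{\ell}\in\K&&\forall v\in Q,\\
&x\ge0 .
\end{align*}
It is feasible, since all of $X$ may go to one anchor.

We compare it with a relaxation that looks at one constraint at a time. Fix $g\in\G$ and a fair set $Q$. A client with $g(j)>0$ has \emph{supply} $g(j)$, and a client with $g(j)<0$ has \emph{demand} $-g(j)$. Let $T_g(Q)$ be the minimum cost of meeting all demands in $Q$ from the supplies in $Q$, at cost $d(u,v)$ per unit shipped from $u$ to $v$. Supply may remain unused, and a plan exists because $g(Q)\ge0$. Put $T(Q)=\sum_{g\in\G}T_g(Q)$.

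Suppose that $\lambda:Q\to\mathbb{R}_{\ge0}$ is $L$-Lipschitz, that is, $|\lambda(u)-\lambda(v)|\le L\,d(u,v)$. If $f$ is an optimal plan for $g$, then
\begin{equation}\label{eq:weak}
-\sum_{j\in Q}\lambda(j)g(j)\ \le\ \sum_{u,v}f_{u,v}\big(\lambda(v)-\lambda(u)\big)\ \le\ L\,T_g(Q).
\end{equation}

\begin{lemma}\label{lem:lower}
For fair $k$-median, $T(C)\le4\,\OPT$.
\end{lemma}

\begin{proof}
Let $X$ be a nonempty cluster of an optimal solution, let $i$ be its facility, and put $n_h=|X\cap C_h|$. We meet the demands of $X$ inside $X$.

For $g_h^+$, each client of $C_h$ demands $1-\beta_h$. We draw this evenly from the clients of $X\setminus C_h$. (If there are none, then $\beta_h=1$ and there is no demand.) Each of them ships $(1-\beta_h)n_h/(|X|-n_h)$. As $n_h\le\beta_h|X|$, this amount is at most the supply $\beta_h$, and it is also at most $n_h/|X|$. Over all the forms $g_h^+$, a client therefore ships at most $1$ and receives at most $1$.

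For $g_h^-$ take any feasible plan inside $X$. Over all these forms, client $j$ ships at most $1-\alpha_{h(j)}\le1$ and receives at most $\sum_h\alpha_h\le1$.

So each client handles at most $4$ units. Bound $d(j,j')$ by $d(j,i)+d(i,j')$, and sum over the clusters.
\qed
\end{proof}

The next lemma goes in the other direction. Its constants depend on neither $\ell$ nor $q$.

\begin{lemma}\label{lem:upper}
Let $Q$ be a fair set of diameter at most $t$, and let $Z\subseteq Q$ be such that $X=Q\setminus Z$ is fair. Then $\LP(X,Q)\le2\,T(Q)+4|Z|t$.
\end{lemma}

\begin{proof}
Dualize the constraints $g(a^v)\ge0$. By LP duality there are vectors $\varphi(v)\in\mathbb{R}^\ell$, $v\in Q$, with $\langle\varphi(v),a\rangle\ge0$ for all $a\in\K$, such that
\[
\LP(X,Q)=\sum_{j\in X}\min_{v\in Q}\big(d(v,j)-\varphi_{h(j)}(v)\big).
\]
Define $\psi_h(u)=\max_{v\in Q}(\varphi_h(v)-d(u,v))$ for $u\in Q$. Each $\psi_h$ is $1$-Lipschitz, and $\psi_h\ge\varphi_h$. Fair vectors are nonnegative, so
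\begin{equation}\label{eq:dual}
\langle\psi(u),a\rangle\ge0\quad\forall u\in Q,\ a\in\K,\qquad\text{and}\qquad\LP(X,Q)=-\sum_{j\in X}\psi_{h(j)}(j).
\end{equation}
We now split $\psi$ into one Lipschitz function per constraint.

For $y\in\mathbb{R}^\ell$, let $\tau(y)$ be the smallest $s\in\{y_1,\dots,y_\ell\}$ with
\[
\sum_{h:\,y_h\le s}\beta_h+\sum_{h:\,y_h>s}\alpha_h\ge1 .
\]
It exists because $\sum_h\beta_h\ge1$. By its minimality and $\sum_h\alpha_h\le1$, we also have
\[
\sum_{h:\,y_h<\tau(y)}\beta_h+\sum_{h:\,y_h\ge\tau(y)}\alpha_h\le1 .
\]
Hence there is a fair vector $\pi$ with $|\pi|=1$ such that $\pi_h=\beta_h$ when $y_h<\tau(y)$, and $\pi_h=\alpha_h$ when $y_h>\tau(y)$. The function $\tau$ is monotone in $y$, since $\beta_h\ge\alpha_h$, and adding a constant to all coordinates adds that constant to $\tau$. Therefore $|\tau(y)-\tau(y')|\le\|y-y'\|_\infty$.

Write $\tau_u=\tau(\psi(u))$. To the forms $g_h^+$ and $g_h^-$ we attach, respectively,
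\[
\lambda_h^+(u)=\max\{0,\tau_u-\psi_h(u)\},\qquad\lambda_h^-(u)=\max\{0,\psi_h(u)-\tau_u\}.
\]
These functions are nonnegative and $2$-Lipschitz. We write $\lambda_g$ for the one attached to $g$. Take the vector $\pi$ for $y=\psi(j)$. By \eqref{eq:dual},
\[
0\le\langle\psi(j),\pi\rangle=\tau_j+\sum_h\alpha_h\lambda_h^-(j)-\sum_h\beta_h\lambda_h^+(j).
\]
Moreover $\psi_{h(j)}(j)=\tau_j+\lambda^-_{h(j)}(j)-\lambda^+_{h(j)}(j)$. Eliminating $\tau_j$ gives
\begin{equation}\label{eq:split}
\psi_{h(j)}(j)\ge\sum_{g\in\G}\lambda_g(j)\,g(j).
\end{equation}
Since $|\pi|=1$, we also have
\begin{equation}\label{eq:few}
\sum_{h:\,\lambda_h^+(j)>0}\beta_h\le1 .
\end{equation}

Let $\tilde\lambda_g=\lambda_g-\min_Q\lambda_g$. Then $0\le\tilde\lambda_g\le\min\{\lambda_g,2t\}$. Using \eqref{eq:dual}, \eqref{eq:split}, the inequalities $g(X)\ge0$, and finally \eqref{eq:weak}, we get
\[
\LP(X,Q)\le-\sum_g\sum_{j\in X}\lambda_g(j)g(j)\le-\sum_g\sum_{j\in X}\tilde\lambda_g(j)g(j)\le2\,T(Q)+\sum_{j\in Z}\sum_g\tilde\lambda_g(j)g(j).
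\]
Fix $j\in Z$. By \eqref{eq:few}, the forms $g_h^+$ contribute at most $2t$ to the last inner sum. Among the forms $g_h^-$, only the one with $h=h(j)$ can be positive at $j$, and it contributes at most $2t$.
\qed
\end{proof}

\section{Rounding Algorithm}

We begin by cutting the instance into components that are fair and whose spanning trees we can afford.

\begin{lemma}\label{lem:components}
In polynomial time we can partition $C$ into fair sets $Q$, each with a spanning tree of length $t_Q$, such that
\[
\sum_QT(Q)\le T(C)\qquad\text{and}\qquad\sum_Qt_Q\le q\,T(C).
\]
\end{lemma}

\begin{proof}
All supplies and demands are multiples of $1/q$. So for every $g\in\G$ we can compute an optimal plan for $T_g(C)$ whose shipments are multiples of $1/q$. Join two clients by an edge if some plan ships a positive amount between them. These edges have total length at most $q\,T(C)$. Take the connected components, with a spanning tree of each.

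No shipment leaves a component $Q$. Hence, for every $g$, the plan for $g$ meets the demands of $Q$ from the supplies of $Q$. It follows that $g(Q)\ge0$, and that the restricted plans bound $\sum_QT(Q)$ by $T(C)$.
\qed
\end{proof}

The diameter of a component $Q$ is at most $t_Q$. Each component is now rounded on its own.

\subsection{Removing the remainder}

The size of a component need not be divisible by $q$, and a set of $|Q|\bmod q$ clients is usually not fair. A somewhat larger set does the job. Let $m=\min\{\ell,q+1\}$.

\begin{lemma}\label{lem:remainder}
Given a fair set $Q$, we can find in polynomial time a fair set $Z\subseteq Q$ with $|Z|<(m+1)q$, such that $Q\setminus Z$ is fair and its size is divisible by $q$.
\end{lemma}

\begin{proof}
If $|Q|<(m+1)q$, take $Z=Q$. Otherwise write $|Q|=N+M$, where $mq\le N<(m+1)q$ and $q$ divides $M$. Let $n_h=|Q\cap C_h|$. It suffices to find integers $z_h\in[L_h,U_h]$ with sum $N$, where
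\[
L_h=\max\{\lceil\alpha_hN\rceil,\ n_h-\beta_hM\},\qquad U_h=\min\{\lfloor\beta_hN\rfloor,\ n_h-\alpha_hM\}.
\]
Any $z_h$ clients of each group $h$ then form the required set $Z$. The numbers $\alpha_hM$ and $\beta_hM$ are integers, so the fairness of $Q$ gives
\begin{equation}\label{eq:floors}
n_h-\beta_hM\le\lfloor\beta_hN\rfloor,\qquad\lceil\alpha_hN\rceil\le n_h-\alpha_hM .
\end{equation}
We check that $L_h\le U_h$ and that $\sum_hL_h\le N\le\sum_hU_h$. The $z_h$ can then be chosen greedily.

\paragraph{The intervals are nonempty.} By \eqref{eq:floors} and $\alpha_h\le\beta_h$, we only need $\lceil\alpha_hN\rceil\le\lfloor\beta_hN\rfloor$. If $\alpha_h<\beta_h$, this holds because $(\beta_h-\alpha_h)N\ge N/q\ge1$. If $\alpha_h=\beta_h$, then $\alpha_hN=n_h-\alpha_hM$ is an integer.

\paragraph{The upper ends.} Let $H$ be the set of groups with $U_h=\lfloor\beta_hN\rfloor$. Put $\gamma_h=\beta_h$ for $h\in H$ and $\gamma_h=\alpha_h$ otherwise, and let $\gamma=\sum_h\gamma_h$. By \eqref{eq:floors}, $U_h\ge n_h-\gamma_hM$ for every $h$. If $\gamma\le1$, summing gives $\sum_hU_h\ge|Q|-M=N$.

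Otherwise $\gamma\ge1+1/q$. Choose an inclusion-minimal set $H'$ of groups with $\sum_{h\in H'}\gamma_h\ge1+1/q$. Every positive $\gamma_h$ is at least $1/q$, so $|H'|\le m$. For every $h$ we have $U_h\ge\lfloor\gamma_hN\rfloor\ge0$, by the definition of $H$ and by \eqref{eq:floors}. Hence
\[
\sum_hU_h\ge(1+1/q)N-m\ge N .
\]

\paragraph{The lower ends.} Now let $H$ be the set of groups with $L_h=\lceil\alpha_hN\rceil$. Put $\gamma_h=\alpha_h$ for $h\in H$ and $\gamma_h=\beta_h$ otherwise, and let $\gamma=\sum_h\gamma_h$. By \eqref{eq:floors}, $L_h\le n_h-\gamma_hM$ and $L_h\le\lceil\gamma_hN\rceil$ for every $h$. If $\gamma\ge1$, the first bound gives $\sum_hL_h\le N$.

Otherwise $\gamma\le1-1/q$, and at most $m$ of the $\gamma_h$ are positive. The second bound gives
\[
\sum_hL_h\le(1-1/q)N+m\le N .
\]
\qed
\end{proof}

\subsection{Dependent Rounding}

Let $X=Q\setminus Z$, and let $x$ be an optimal solution for $\LP(X,Q)$. We regard $y_v=|a^v|/q$ as the fractional number of blocks opened at $v$. By the choice of $Z$, the sum of the $y_v$ is an integer. We round $y$ along a tour of the component, and keep the total exact and each prefix within one. This is the property that~\cite{bru} requires of its dependent rounding. Here a deterministic rule achieves it.

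\begin{lemma}\label{lem:prefix}
We can place $|X|/q$ blocks at anchors in $Q$ and assign $X$ to them fractionally, so that every block receives a fair vector of size exactly $q$. The cost is at most $\LP(X,Q)+2q\,t_Q$.
\end{lemma}

\begin{proof}
Shortcut a traversal of the spanning tree to get an order $v_1,\dots,v_r$ of $Q$ with $\sum_id(v_i,v_{i+1})\le2t_Q$. Let $s_0=0$ and $s_i=y_{v_1}+\dots+y_{v_i}$. Open $\lceil s_i\rceil-\lceil s_{i-1}\rceil$ blocks at $v_i$. In other words, block $b\in\{1,\dots,s_r\}$ is opened at the anchor $v_i$ with $s_{i-1}\le b-1<s_i$.

Block $b$ pulls demand from each anchor $v_i$ with $y_{v_i}>0$. It takes the fraction
\[
\frac{\text{length of }[s_{i-1},s_i]\cap[b-1,b]}{y_{v_i}}
\]
of every assignment $x_{v_i,j}$. All demand is pulled in this way. The vector received by $b$ is a nonnegative combination of the fair vectors $a^{v_i}$, so it is fair, and its size is $q$.

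Route the pulled demand along the order. The demand crossing the link $(v_i,v_{i+1})$ is $q(\lceil s_i\rceil-s_i)<q$. So the routing adds at most $2q\,t_Q$ to the cost.
\qed
\end{proof}

\subsection{Assigning whole clients}

The last step is the flow rounding of~\cite{bercea,bera}. It causes no violation here, because the sizes and quotas are integers.

\begin{lemma}\label{lem:flow}
Suppose we are given clusters $b$ with anchors and integer sizes $N_b$, and a set of allowed client--cluster pairs. Suppose some fractional assignment of a client set $X$ uses only allowed pairs, and gives each $b$ a total of $N_b$, of which the amount from group $h$ lies in $[\lceil\alpha_hN_b\rceil,\lfloor\beta_hN_b\rfloor]$. Then an integral assignment with the same properties and no larger cost can be found in polynomial time.
\end{lemma}

\begin{proof}
Each client $j\in X$ is a source of one unit. For every allowed pair $(j,b)$ there is an arc from $j$ to a node $(b,h(j))$, whose cost is the distance from $j$ to the anchor of $b$. The arc from $(b,h)$ to $b$ has the two stated bounds, and $b$ is a sink of $N_b$ units. All bounds are integers, so there is an integral minimum-cost flow.
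\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:median}]
Compute the components of Lemma~\ref{lem:components}. In each component $Q$, remove the set $Z$ of Lemma~\ref{lem:remainder} and anchor it at any client of $Q$. This costs at most $|Z|t_Q$. Apply Lemma~\ref{lem:prefix} to the rest. Since $\alpha_hq$ and $\beta_hq$ are integers, Lemma~\ref{lem:flow} turns the blocks into fair sets of clients.

By Lemma~\ref{lem:upper}, the total distance from the clients of $Q$ to their anchors is at most
\[
2\,T(Q)+(5|Z|+2q)\,t_Q\le2\,T(Q)+(5m+7)\,q\,t_Q .
\]
By Lemmas~\ref{lem:components} and~\ref{lem:lower}, the sum over all components is at most $4\big(2+(5m+7)q^2\big)\OPT$.

Finally, let $S$ be a constant factor approximate solution of ordinary $k$-median on $(C,F)$~\cite{arya}. Then $|S|\le k$ and $\sum_jd(j,S)=O(\OPT)$. Lemma~\ref{lem:anchor} gives a fair solution of cost $O(mq^2)\,\OPT$.
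\qed
\end{proof}

\subsection{Rounding for the $k$-center objective}

For $k$-center we cannot collect a remainder from all over a component. Instead, we guess a small configuration of the optimum that accounts for the remainder. Then we open one block for every $q$ clients along an order of the component.

We use a classical fact~\cite{sekanina}. The nodes of a connected graph can be ordered in polynomial time so that consecutive nodes are at most three edges apart.

\begin{proof}[of Theorem~\ref{thm:center}]
We try all client--facility distances $R$ in increasing order. Join two clients if their distance is at most $2R$. Each connected component $Q$ is treated separately, as follows.

Enumerate all lists $(c_1,N_1),\dots,(c_r,N_r)$ with $0\le r<q$, $c_i\in Q$, $1\le N_i\le|Q|$ and $\sum_iN_i\equiv|Q|\pmod q$. For each list do the following.
\begin{enumerate}
\item By bipartite matching, find disjoint sets $Y_i\subseteq Q$, where $Y_i$ has $N_i$ clients, all within $2R$ of $c_i$. Discard the list if there are no such sets. Let $Y=\bigcup_iY_i$.
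\item Contract each $Y_i$ to a node located at $c_i$, and order the nodes of the resulting connected graph by the fact above. Cut the clients of $Q\setminus Y$, in this order, into consecutive runs of $q$. For each run open a block anchored at its first client.
\item For each $i$ add a cluster of size $N_i$ anchored at $c_i$. Solve the flow problem of Lemma~\ref{lem:flow} for $Q$, allowing the pairs at distance at most $42qR$.
\end{enumerate}
We stop at the first $R$ for which every component has a list with a feasible flow. We claim that $R=\OPT$ has this property.

For this $R$, each optimal cluster has diameter at most $2R$. So $Q$ is a union of optimal clusters. Among them choose a minimal subfamily $Z_1,\dots,Z_r$ whose sizes sum to $|Q|$ modulo $q$. Then $r<q$, since otherwise two of the $r+1$ partial sums would agree modulo $q$, and the clusters between them could be dropped. Let $Z=\bigcup_iZ_i$, and consider a list with $c_i\in Z_i$ and $N_i=|Z_i|$. Step~1 succeeds, as the sets $Z_i$ are a valid choice. The algorithm may of course find different sets $Y_i$.

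Adjacent nodes of the contracted graph are within $6R$ of each other, so consecutive nodes of the order are within $18R$. A run spans at most $q-1+r\le2q$ steps of the order. Hence every client of a run is within $36qR$ of the anchor of its block.

Next we construct a bijection $\pi:Q\setminus Y\to Q\setminus Z$ with $d(j,\pi(j))\le4qR$. Clients outside $Y\cup Z$ are mapped to themselves. Consider the intersection graph of the sets $Y_i\cup Z_i$, each of which has diameter at most $4R$. Within one connected component of this graph, the $Y_i$ and the $Z_i$ have the same total size, and their union has diameter at most $4qR$. There we map the clients of $Z\setminus Y$ bijectively onto those of $Y\setminus Z$, in any way.

Now we exhibit a fractional flow. Assign $Z_i$ to the cluster at $c_i$. For each $j\in Q\setminus Y$, let $O_j$ be the optimal cluster containing $\pi(j)$. Assign a $1/|O_j|$ fraction of every client of $O_j$ to the block of the run containing $j$.

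Each optimal cluster $O\subseteq Q\setminus Z$ equals $O_j$ for exactly $|O|$ clients $j$. So every client is assigned to a total extent of one. Each block receives $q$ fair vectors of size one, and thus meets its quotas. All distances used are at most $36qR+4qR+2R\le42qR$. By Lemma~\ref{lem:flow}, Step~3 succeeds, which proves the claim.

We have partitioned $C$ into fair sets, with every client within $42q\,\OPT$ of its anchor. Let $S$ be a $3$-approximate solution of the problem without fairness constraints~\cite{hs}. Lemma~\ref{lem:anchor} gives a fair solution of radius at most $(84q+3)\,\OPT$. There are $n^{O(q)}$ lists for each component and each $R$.
\qed
\end{proof}

\section{Concluding remarks}

For fixed proportions, exact fairness costs only a constant factor for $k$-median and $k$-center, whatever the number of groups. We leave open whether the same holds for $k$-means with disjoint groups. Lemma~\ref{lem:upper} and the treatment of the remainder both rely on costs that are linear in the distance.

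We also leave open the dependence on $q$. For $k$-median, removing it is tied to the capacitated problem. Take an instance of $k$-median with uniform soft capacity $u$ and polynomially bounded integer distances, and let $D$ be its diameter. Replace each client by $N=kD$ copies, and add $k$ clients of a second group whose share must be at least $1/(Nu+1)$. A fair cluster with $b$ clients of the second group holds at most $bNu$ copies, so these clients play the role of facilities. Moving them costs at most $N$ in total. A constant ratio independent of $q$, even for two groups, would thus give a constant ratio for that problem, for which we know of no published one (see~\cite{daili}).

\appendix

\section{Rounding Algorithm (the case of overlapping groups)}\label{app:overlap}

Now let $C_1,\dots,C_\ell$ be arbitrary subsets of $C$, with fairness defined by the same inequalities. The \emph{type} of a client is the set of groups containing it, so there are $\theta=2^\ell$ types. We count clients by type. The collection $\G$ now consists of the $2\ell$ fairness forms and the $\theta$ coordinate forms on $\mathbb{R}^\theta$. As before, $\K$ is the cone on which all of them are nonnegative.

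\begin{theorem}\label{thm:overlap}
For fixed $\ell$ and $q$, fair $k$-median with overlapping groups has a polynomial-time constant factor approximation algorithm without violation.
\end{theorem}

\begin{proof}
All constants below depend only on $\ell$ and $q$. We have $|g(j)|\le1$ for all $g\in\G$. Shipping through the facilities of an optimal solution therefore gives $T_g(C)\le\OPT$, and so $T(C)\le|\G|\,\OPT$. Lemma~\ref{lem:components} holds with the same proof. Fix a component $Q$.

We first show that $\LP(Q,Q)\le L\,T(Q)$ for a constant $L$. The derivation of \eqref{eq:dual} applies with types in place of groups. By Farkas' lemma, each $\psi(u)$ lies in the cone $\K^*$ generated by $\G$. Choose positive weights $c_g$ such that $c$ is orthogonal to no minimal linear dependence among the members of $\G$. For $y\in\K^*$ consider the program
\[
\min\Big\{\sum_gc_g\lambda_g\ :\ \sum_g\lambda_g\,g=y,\ \lambda\ge0\Big\}.
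\]
Its optimum $\lambda(y)$ is unique, because an edge of the optimal face would be parallel to such a dependence. Each of the finitely many bases is optimal on a closed convex set of vectors $y$, on which $\lambda(y)$ is linear. These sets cover every segment of $\K^*$ by finitely many closed intervals. Hence $\lambda$ is $L$-Lipschitz in the maximum norm, for a constant $L$. The functions $u\mapsto\lambda_g(\psi(u))$ are then nonnegative and $L$-Lipschitz, and they satisfy \eqref{eq:split} with equality. Now \eqref{eq:weak} gives the bound.

The cone $\K$ is generated by finitely many nonzero integer vectors, of size at most some constant $\Delta$. By Carath\'eodory's theorem, if $a\in\K$ and $|a|\ge\theta\Delta$, then $a-\gamma\in\K$ for one of these generators $\gamma$.

Walk along the order used in Lemma~\ref{lem:prefix}, carrying a vector $a\in\K$ that is initially zero. At each anchor $v$, add $a^v$ to $a$. While $|a|\ge\theta\Delta$, subtract a generator as above and deposit it at $v$. At the last anchor deposit what remains. This last vector is fair. It is also integral, being the count vector of $Q$ minus integer vectors.

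Less than $\theta\Delta$ is carried over each link. So the clients can be sent fractionally to the deposits, type by type, at cost at most $L\,T(Q)+2\theta\Delta\,t_Q$. These transportation problems have integer data, and hence integral optima. We obtain a partition of $Q$ into anchored fair sets. Sum over the components, and finish as in the proof of Theorem~\ref{thm:median}.
\qed
\end{proof}

The other two objectives behave differently. In particular, Theorem~\ref{thm:center} cannot be extended to overlapping groups.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, fair $k$-center and fair $k$-means with overlapping groups are NP-hard to approximate within $n^{1-\epsilon}$. This holds already for $\ell=68$, with all $\alpha_h=1/2$ and all $\beta_h=1$.
\end{theorem}

\begin{proof}
We use six \emph{labels} $a_1,b_1,a_2,b_2,a_3,b_3$. Clients come in co-located \emph{pairs}, each consisting of a left and a right client with the same label. This gives twelve kinds of clients. A group with lower bound $1/2$ can express any inequality $\sum\pm(\text{number of clients of a kind})\ge0$ in which all twelve kinds occur: the group consists of the kinds with a plus sign.

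Take the $64$ inequalities in which the left and right kind of each label have opposite signs. They hold exactly when a set has equally many left and right clients of each label $w$; call this number $n(w)$. Given that, one more group can express any homogeneous inequality in the $n(w)$ with coefficients in $\{-1,0,1\}$, a zero being encoded by opposite signs. Put $e_s=n(a_s)-n(b_s)$, and add four groups for $e_1\ge e_2$, $e_2\ge e_3$, $e_3\ge e_1$ and $e_1\ge0$. A fair set $X$ thus has $e_1=e_2=e_3\ge0$. We denote this common value by $e(X)$.

We reduce from 3-dimensional matching~\cite{karp}. An instance has three sides of $\nu$ elements each, and $\mu\ge\nu$ triples. Create a \emph{hub} for each element and a \emph{junction} for each triple. Join each junction to the hubs of its three elements by paths of $L$ unit edges. The \emph{star} of an element consists of its hub and the inner vertices of its paths.

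On each vertex of a star of side $s$, put one $a_s$-pair and one $b_s$-pair. On the hub put one additional $a_s$-pair. Use the shortest-path metric truncated at $2L$. Every vertex is a facility, and $k$ is the number of vertices. The whole client set is fair, and $n=O(\mu L)$.

Suppose there is a perfect matching. For each element, say of side $s$, consider the path to its matched junction. Move one $a_s$-pair from every vertex of this path except the junction one step towards the junction. Every star vertex then serves one $a_s$-pair and one $b_s$-pair, and every matched junction serves one pair each of $a_1$, $a_2$, $a_3$. This solution is fair. It has radius $1$ and $k$-means cost $6\nu L$.

Conversely, suppose a fair solution has radius below $L/2$, so that its clusters have diameter below $L$. Distinct junctions are at distance $2L$, and so are distinct stars of the same side. Hence a cluster meets at most one star of each side.

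A cluster $X$ with $e(X)>0$ contains clients $j_1,j_2,j_3$ from stars of all three sides. A shortest path from $j_1$ to $j_2$ passes through a junction adjacent to both of their stars, and the same holds for $j_1$ and $j_3$. Both junctions are at distance less than $L$ from $j_1$, so they coincide. The three stars therefore form a triple.

For each star, the values $e(X)$ of the clusters meeting it are nonnegative integers, and they sum to $1$. So the clusters with $e(X)>0$ define a perfect matching.

If there is no perfect matching, every fair solution thus has radius at least $L/2$ and $k$-means cost at least $L^2/4$. The gaps are $L/2$ and $L/(24\nu)$. Taking $L=\mu^c$ for a sufficiently large constant $c=c(\epsilon)$ makes both larger than $n^{1-\epsilon}$.
\qed
\end{proof}

\end{document}
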